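\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,microtype,enumitem}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Pois}{\operatorname{Po}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Lf}{\mathcal L}
\newcommand{\Sf}{\mathcal S}
\newcommand{\zz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\rstar}{r_{\mathrm{1RSB}}(k)}
\title{The survey propagation bound on the random $k$-SAT threshold\\
can be proved without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Achlioptas and Vorobyev showed, with computer assistance, that the Survey
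Propagation (SP) prediction bounds the random $k$-SAT threshold from above for
all $k\ge3$. We give a short proof of this inequality, for all $k\ge3$, that
can be checked by hand. For $k\ge5$ we also reprove their theorem that SP
converges and that its complexity is continuous and strictly monotone with a
unique zero. For $k=3,4$ we obtain only part of that theorem: the limit points
of SP are nontrivial fixed points with a common complexity.
\end{abstract}

\section{Introduction}

Write $\Phi_k(N,M)$ for the conjunction of $M$ different clauses, drawn
uniformly from the clauses that involve $k$ distinct variables out of $N$. Its
density is $r=M/N$.

By a theorem of Carenini~\cite{Carenini}, each $k\ge3$ has a density $r_k$ at
which the limiting probability of satisfiability drops from one to zero.
Mertens, M\'ezard and Zecchina~\cite{MMZ} had predicted its value by the
one-step replica symmetry breaking (1RSB) cavity method. One solves the Survey
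Propagation (SP) recursion, evaluates the ``complexity'' of the solution, and
finds the density $\rstar$ where it changes sign.

The interpolation method of Franz and Leone~\cite{FL} and Panchenko and
Talagrand~\cite{PT} turns a trial law of negative complexity into a proof of
unsatisfiability. Ding, Sly and Sun (DSS)~\cite{DSS} used it for the upper
bound in their proof that $r_k=\rstar$ for large $k$. They select the SP
solution by iterating from the point mass $\delta_{1/2}$.
Vorobyev~\cite{Vorobyev} used interpolation to get $r_3\le4.268$.

Achlioptas and Vorobyev (AV)~\cite{AV1} then proved $r_k\le\rstar$ for all
$k\ge3$. They deduce it from their Theorem~2, which says that on an interval
$H_k$ of densities the iteration converges to a nontrivial law, whose
complexity is continuous and strictly monotone and has one zero. For $k\le9$
their proof evaluates trial laws by certified Fourier quadrature. For $k\le5$
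it also uses $22$ matrix tests, and for $k\le4$ it encloses $64$ moments of the
orbit on each of $56$ density intervals. Their sequel~\cite{AV2} proves
$r_k=\rstar$ and takes that theorem as an input.

\subsection{Our contribution}

We separate the bound on $r_k$ from the convergence of SP, and we replace the
certificates by a few scalar inequalities.

\paragraph{The upper bound for every $k\ge3$ (Theorem~\ref{thm:bound}, informal).}
The complexities of the iterates form a monotone sequence. Its limit defines
$\rstar$, and $r_k\le\rstar$. The only estimate needed is that the mean survey
stays at least $1/3$.

\paragraph{The SP limit and its zero (Theorem~\ref{thm:sp}, informal).}
For every $k\ge3$, this limit is the complexity of every limit point of the
iteration, so our $\rstar$ is the number studied by DSS and AV. For $k\ge5$,
all of \cite[Theorem~2]{AV1} follows from one calculation at $k=5$.

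\paragraph{Where we fall short.}
For $k=3,4$ we do not prove that the limit point is unique. Nor do we prove
that its complexity is continuous, is monotone, or changes sign inside $H_k$.
These parts of \cite[Theorem~2]{AV1} still rest on the certificates of AV. They
are not used in Theorem~\ref{thm:bound}. We also do not reprove the decimal
enclosures or the approximation algorithm of~\cite{AV1}. Our only decimal bound
is $r_3<4.32$.\bigskip

Several tools are due to AV and are reproved below. From~\cite{AV1} we take the
Fourier representation, the ascent of the score, the Gaussian comparison in
Lemma~\ref{lem:class}, and the device of splitting a multiple of the identity
off a weight matrix. The functional $G_r$, and the fact that its positivity
forces unsatisfiability, appear in~\cite{AV2}. Theorem~\ref{thm:bound} is a
short step from these facts.

Three further ideas give Theorem~\ref{thm:sp}. First, ascent and connectedness
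reduce global convergence to linear stability at the fixed points. At a fixed
point, large moments force strong damping, and a trace bound suffices. Second,
the sign at the left end of $H_k$ follows from an entropy inequality, with no
trial law. Third, for $k=3,4$ a weighted vote among the clauses bounds the
score and keeps the orbit in a compact set.

Section~\ref{sec:sp} states the results and treats interpolation.
Section~\ref{sec:abstract} proves Theorem~\ref{thm:bound} and a criterion for
convergence. Section~\ref{sec:uniform} verifies the criterion for $k\ge5$, and
Section~\ref{sec:finite} treats $k=3,4$.

\section{Survey Propagation and the reduction to finite formulas}\label{sec:sp}

Besides $\Phi_k(N,M)$, we consider the model in which clauses are drawn with
replacement, and the model $\widehat\Phi_k(N,M)$ in which all $kM$ literals are
independent and uniform. Call a density $s$ \emph{robustly unsatisfiable} if
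there is $c>0$ with the following property in all three models: for
$M=sN+O(1)$ and large $N$, with probability at least $1-e^{-cN}$, no assignment
violates fewer than $cN$ clauses. This implies $r_k\le s$.

\subsection{The recursion and its score}

Put $m=k-1$, $\lambda=kr/2$, $\rho=2^{-k}$ and $\Lf(p)=-\ln(1-p)$. An
\emph{intensity} is a $\sigma$-finite measure $\omega$ on $[0,1)$ with
$\int\Lf\,d\omega<\infty$. An intensity of mass one is an \emph{admissible
law}. Subscripts denote moments, so $\omega_h=\int p^h\,d\omega$ and
$\int\Lf\,d\omega=\sum_h\omega_h/h$. Unless indicated, sums run over $h\ge1$.

Take two independent Poisson processes of intensity $\omega$, one for each sign
of a variable. Their points are the probabilities with which the incident
clauses send warnings. Let $U$ and $\bar U$ be the products of $1-p$ over the
two processes, and set
\[
 \zz=U+\bar U-U\bar U,\qquad
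 (u,\bar u,F)=\frac{(U(1-\bar U),\ \bar U(1-U),\ U\bar U)}{\zz},\qquad
 \Sf(\omega)=-\E\ln\zz .
\]
The triple is a probability vector whose law is symmetric in $u$ and $\bar u$.
The \emph{output} $\out\omega$ is the law of the survey $u$. Since $\zz\ge U$
and $1-u=\bar U/\zz\ge\bar U$, we have
\begin{equation}\label{eq:basic}
 \Sf(\omega)\le\int\Lf\,d\omega,\qquad \E\Lf(u)\le\int\Lf\,d\omega,\qquad
 \E u\le\omega_1 .
\end{equation}

For an admissible law $x$, let $\Omega_rx=\lambda\Law(X_1\cdots X_m)$, where
the $X_i$ are independent with law $x$. This intensity has moments
$\lambda x_h^m$. The SP map and the \emph{score}, which is minus the
complexity, are
\[
 T_rx=\out\Omega_rx,\qquad
 \Gamma_r(x)=\Sf(\Omega_rx)-mrP(x),\qquad
 P(x)=\E\Lf(X_1\cdots X_k)=\sum_h\frac{x_h^k}h .
\]
By~\eqref{eq:basic}, $T_r$ preserves admissibility. As in~\cite{DSS,AV1}, the
\emph{selected orbit} is $x^{(n)}=T_r^n\delta_{1/2}$. We use the intervals
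of~\cite{AV1}:
\[
 H_3=[4.20,4.28],\qquad H_k=[2^k\ln2-2,\ 2^k\ln2]\quad(k\ge4).
\]

\subsection{The main results}

\begin{theorem}[The 1RSB upper bound]\label{thm:bound}
Let $k\ge3$. For each $r>0$, the scores $\Gamma_r(x^{(n)})$ increase to a limit
$g_k(r)\in(-\infty,\infty]$. The number
\[
 \rstar=\inf\{r\ge\min H_k:\ g_k(r)\ge0\}
\]
is at most $2^k\ln2$, and every $s>\rstar$ is robustly unsatisfiable. In
particular, $r_k\le\rstar$.
\end{theorem}

\begin{theorem}[The SP limit and its zero]\label{thm:sp}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For $k\ge3$ and $r\in H_k$, the selected orbit is tight on $[0,1)$. Each
of its weak limit points is an admissible fixed point $\eta\ne\delta_0$ of
$T_r$ with $\Gamma_r(\eta)=g_k(r)$.
\item For $k\ge5$, the selected orbit converges for all $r\in H_k$. On $H_k$
the function $g_k$ is continuous and strictly increasing. It vanishes at
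exactly one point, which is interior.
\item For $k=3,4$, there is a least density $r^*$ at which SP has an admissible
fixed point other than $\delta_0$ with score zero. It satisfies
$r_k\le r^*\le\rstar$, and $r^*<4.32$ when $k=3$.
\end{enumerate}
\end{theorem}

By (a), wherever the selected orbit converges, $g_k$ is the score of its limit.
Thus $g_k$ and $\rstar$ are the function and the density so named
in~\cite{AV1}.

\subsection{The interpolation reduction}

We cite the following inequality. Let $\zeta$ be a random probability measure
on $(0,1)$ whose law is invariant under $q\mapsto1-q$. Take disjoint index sets
$A,\bar A$ with independent $\Pois(ks/2)$ sizes. Give $k-1$ slots to each of
their elements and $k$ slots to an extra index $0$. Every slot receives an
independent copy of $\zeta$, and then a sample $q$ from that copy. Let $\E_0$
average over the samples only. For $\beta>0$ put
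$C_a=1-(1-e^{-\beta})\prod q$, with the product over the slots of $a$. Finally,
let $Z_\beta$ be the sum over assignments of $e^{-\beta H}$, where $H$ counts
the violated clauses of $\widehat\Phi_k(N,\Pois(sN))$.

\begin{proposition}[{\cite[Theorem~3]{PT}; see \cite[\S4.5]{DSS}, which includes odd $k$}]
\label{prop:PT}
For $0<\theta<1$,
\[
 \frac\theta N\,\E\ln Z_\beta\le
 \E\ln\E_0\Big[\Big(\prod_{a\in A}C_a+\prod_{a\in\bar A}C_a\Big)^\theta\Big]
 -ms\,\E\ln\E_0[C_0^\theta].
\]
\end{proposition}

Because $e^{-\beta}\le C_a\le1$, dominated convergence extends this to measures
$\zeta$ on $[0,1]$. The trial below is that of DSS.

\begin{lemma}[Positive score]\label{lem:trial}
If $\omega$ is an intensity and $\Gamma_s(\out\omega)>0$, then $s$ is robustly
unsatisfiable.
\end{lemma}
\begin{proof}
Write $y=\out\omega$. Take $\zeta=u\delta_1+\bar u\delta_0+F\delta_{1/2}$ and
$\theta=\beta^{-1/2}$. Say that $a$ warns if all its samples equal $1$. Then
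$C_a=e^{-\beta}$, and otherwise $C_a\ge1/2$. Given the copies of $\zeta$, the
probability that warnings do not occur in both $A$ and $\bar A$ is the variable
$\zz$ of the intensity $\Omega_sy$. So the right side in
Proposition~\ref{prop:PT} is at most
\[
 \E\ln\big(\zz+e^{-\sqrt\beta}\big)+msP(y)+(1+ms)\theta\ln2 .
\]
This tends to $-\Gamma_s(y)$ as $\beta\to\infty$. Fix $\beta$ for which it is
negative. If $V$ is the least number of violated clauses, then
$\ln Z_\beta\ge-\beta V$, so $\E V\ge c'N$ for some $c'>0$.

Adding or replacing a clause changes $V$ by at most one. Fixing the number of
clauses at $sN+O(1)$ therefore changes $\E V$ by $O(\sqrt N)$, and the bounded
differences inequality gives the claim for $\widehat\Phi_k$. The other two
models arise by conditioning on no repeated variable within a clause, and then
on no repeated clause. These events have probability bounded away from zero.
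\end{proof}

\section{The abstract SP argument}\label{sec:abstract}

\subsection{The Fourier representation}

Define measures in $\xi\in\mathbb R$ by
\[
 \gamma_0=\frac{d\xi}{2\xi\sinh\pi\xi},\qquad
 \gamma_n=\frac{2^{-n}}n\,(\sech\pi\xi\;d\xi)^{*n}\quad(n\ge1).
\]
The classical cosine transforms of these densities give
\begin{equation}\label{eq:transforms}
 \int(1-\cos\xi v)\,d\gamma_0=\ln\cosh\frac v2,\qquad
 \int\cos\xi v\,d\gamma_n=\frac1n\Big(2\cosh\frac v2\Big)^{-n}.
\end{equation}
Place $\gamma_n$ on the line $\alpha=n/2+i\xi$, and let
$\gamma=\sum_{n\ge0}\gamma_n$. Then $\int|\alpha|^j\,d\gamma<\infty$ for all
$j\ge2$. Define the following functions of $\alpha$:
\begin{gather*}
 \beta_p=1-\Re(1-p)^\alpha=\sum_hb_hp^h,\qquad
 b_h=\Re\frac{\alpha(1-\alpha)\cdots(h-1-\alpha)}{h!},\qquad
 e_h=\sqrt{2h}\,b_h,\\
 \ell_\omega=2\int\beta_p\,\omega(dp)\ge0,\qquad
 \Psi_\omega=e^{-\ell_\omega}=\E\big[U^\alpha\bar U^{\bar\alpha}\big].
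\end{gather*}
The last equality is the exponential formula for Poisson processes. Let
$K(\omega)$ be the matrix with entries $K_{jh}=\int e_je_h\Psi_\omega\,d\gamma$.
For a sequence $v$, write $\hat v=(v_h/\sqrt h)_{h\ge1}$.

\begin{lemma}[Fourier identities; cf.\ \cite{AV1}]\label{lem:fourier}
The $e_h$ are orthonormal in $L^2(\gamma)$, so $0\preceq K\preceq I$. If the
intensities $\omega,\omega'$ have outputs $d,d'$, then
\begin{gather}
 \Sf(\omega')\ge\Sf(\omega)+2\sum_h\frac{d_h(\omega'_h-\omega_h)}h,\label{eq:tangent}\\
 \hat d'-\hat d=\bar K(\hat\omega'-\hat\omega),\qquad
 \bar K=\int_0^1K\big((1-\theta)\omega+\theta\omega'\big)\,d\theta .\label{eq:secant}
\end{gather}
Moreover, $K_{1h}=\sqrt h\,\E[Fu^{h-1}(1-u)]$.
\end{lemma}
\begin{proof}
We have $-\ln\zz=-\ln(U+\bar U)+\sum_{n\ge1}(U^{-1}+\bar U^{-1})^{-n}/n$. By
\eqref{eq:transforms} and $\sum2^{-n}/n=\ln2$,
\begin{equation}\label{eq:cost}
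 -\ln\zz=-\tfrac12\ln(U\bar U)-\int\big(1-\Re U^\alpha\bar U^{\bar\alpha}\big)d\gamma,
 \qquad
 \Sf(\omega)=\int\Lf\,d\omega-\int(1-\Psi_\omega)\,d\gamma .
\end{equation}
Let $\Delta_p$ be the sum of the two increments caused by multiplying $U$, or
$\bar U$, by $1-p$. It multiplies $U^\alpha\bar U^{\bar\alpha}$ by $-2\beta_p$.
The two changes multiply $\zz$ by $1-pu$ and by $1-p\bar u$. Applying
$\Delta_p$ to the first identity in~\eqref{eq:cost} and averaging gives
\begin{equation}\label{eq:insert}
 2\E\Lf(pu)=\Lf(p)-2\int\beta_p\Psi_\omega\,d\gamma .
\end{equation}
Now insert $\Psi_{\omega'}-\Psi_\omega\ge-\Psi_\omega(\ell_{\omega'}-\ell_\omega)$
in~\eqref{eq:cost}. Integrating~\eqref{eq:insert} against $\omega'-\omega$ then
proves~\eqref{eq:tangent}.

Applying $\Delta_p\Delta_q$ at $U=\bar U=1$ gives
$\Lf(pq)=2\int\beta_p\beta_q\,d\gamma$. We may differentiate this identity and
\eqref{eq:insert} under the integral sign. Indeed, for $p\le1/2$, each
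$p$-derivative of $\beta_p$ grows polynomially in $|\alpha|$ and is $O(\xi^2)$
near $\alpha=0$. Comparing Taylor coefficients shows that the $e_h$ are
orthonormal and that $d_j=\frac12-j\int b_j\Psi_\omega\,d\gamma$. In particular,
the series $\beta_p=\sum b_hp^h$ and $\ell_\omega=2\sum\omega_hb_h$ converge in
$L^2(\gamma)$. Subtracting the formulas for $d_j'$ and $d_j$
gives~\eqref{eq:secant}.

Finally, $d_1=(1-\E F)/2$, and multiplying $U$ by $1-p$ lowers $F$ by
$Fp(1-u)/(1-pu)$. Take $\omega'=\omega+\theta\delta_p$ in~\eqref{eq:secant},
differentiate at $\theta=0$, and compare the coefficients of $p^h$.
\end{proof}

The orthonormality is a form of the Plancherel theorem for Newton
spaces~\cite{MRR}.

\subsection{Score ascent and the upper bound}

Following~\cite{AV2}, extend the score to intensities by
\[
 G_r(\omega)=\Sf(\omega)-mr\sum_h\frac{(\omega_h/\lambda)^{k/m}}h .
\]
Then $G_r(\Omega_rx)=\Gamma_r(x)$, and the subtracted term is proportional to
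$r^{-1/m}$.

\begin{lemma}[Ascent]\label{lem:ascent}
Every intensity satisfies $\Gamma_r(\out\omega)\ge G_r(\omega)$. For admissible
$x$ and all $r,s>0$,
\begin{equation}\label{eq:ascent}
 \Gamma_s(T_rx)\ge\Gamma_r(x)+mr\big(1-(r/s)^{1/m}\big)P(x).
\end{equation}
When $s=r$, equality holds only if $T_rx=x$.
\end{lemma}
\begin{proof}
Let $d=\out\omega$ and $c_h=(\omega_h/\lambda)^{1/m}$. By~\eqref{eq:tangent}
with $\omega'=\Omega_rd$,
\[
 \Gamma_r(d)-G_r(\omega)\ge r\sum_h\frac{d_h^k+mc_h^k-kd_hc_h^m}h .
\]
By the AM--GM inequality each term is nonnegative, and it vanishes only if
$d_h=c_h$. The right side of~\eqref{eq:ascent} is $G_s(\Omega_rx)$.
\end{proof}

\begin{lemma}[The mean survey]\label{lem:mean}
Put $\mu_3=1/3$, $\mu_4=2/5$, and $\mu_k=(1-1.09\rho)/2$ for $k\ge5$. Suppose
$r\ge\min H_k$ and $x_1\ge\mu_k$, and let $z=\exp(-\lambda x_1^m)$. Then the
update of $x$ satisfies $\E F\le z/(2-z)$ and $(T_rx)_1\ge\mu_k$. For $k\ge5$
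we also have $z\le2.1\rho$ and $\E F\le1.09\rho$.
\end{lemma}
\begin{proof}
We have $\E U=\E\bar U=z$, and $F$ is concave in each of $U,\bar U$. Jensen's
inequality, used twice, gives $\E F\le z/(2-z)$. Since $(T_rx)_1=(1-\E F)/2$,
it suffices to show $z\le1/2$, $z\le1/3$ and $z\le2.1\rho$ in the three cases.

For $k=3$ we have $\lambda x_1^m\ge0.7>\ln2$, and for $k=4$ we have
$\lambda x_1^m\ge1.16>\ln3$. For $k\ge5$ we have
$\lambda x_1^m\ge k(\ln2-2\rho)(1-1.09\rho)^m$. At $k=5$ this exceeds
$2.74>\ln(32/2.1)$. For $k\ge6$ it is at least
$k\ln2-k\rho(2+0.76m)\ge k\ln2-0.55$, and $0.55<\ln2.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The scores are nondecreasing by~\eqref{eq:ascent}. In the update of
$\delta_{1/2}$, condition on the total number $D\sim\Pois(kr)$ of clauses. Then
$\E[\zz\mid D]\le\E[U+\bar U\mid D]=2(1-\rho)^D$, so Jensen's inequality gives
\begin{equation}\label{eq:first}
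 g_k(r)\ge\Gamma_r(\delta_{1/2})\ge r\Lf(\rho)-\ln2>r\rho-\ln2 .
\end{equation}
Hence $\rstar\le2^k\ln2$. Given $s>\rstar$, choose $r\in[\min H_k,s)$ with
$g_k(r)\ge0$. By Lemma~\ref{lem:mean}, the selected orbit at $r$ has
$P(x^{(n)})\ge3^{-k}$. So~\eqref{eq:ascent} gives $\Gamma_s(x^{(n+1)})>0$ for
large $n$, and Lemma~\ref{lem:trial} applies.
\end{proof}

\subsection{From stability to convergence}

Let $\mathcal A_B$ be the weakly compact set of laws with $\int\Lf\,dx\le B$.

\begin{lemma}[Limit points]\label{lem:limit}
On $\mathcal A_B$, weak convergence is equivalent to convergence of $\hat x$ in
$\ell^2$, and $T_rx$ and $\Gamma_r(x)$ are continuous in $(r,x)$. If an orbit
of $T_r$ stays in $\mathcal A_B$, then each of its limit points is a fixed
point whose score is the limit of the scores along the orbit.
\end{lemma}
\begin{proof}
Moments decrease in $h$, so $x_h\le B/\sum_{j\le h}j^{-1}$. Hence $x_H$ and
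$\sum_{h>H}x_h^2/h\le Bx_H$ tend to zero uniformly on $\mathcal A_B$. Weak
convergence, which is convergence of each moment, therefore implies convergence
of $\hat x$ in $\ell^2$, of $(x_h)$ uniformly in $h$, and of $(x_h^m/h)$ in
$\ell^1$. Now $T_r$ is continuous by~\eqref{eq:secant}. The score is continuous
because~\eqref{eq:tangent} gives
$|\Sf(\omega')-\Sf(\omega)|\le2\sum|\omega_h'-\omega_h|/h$.

If $\eta$ is a limit point of the orbit, so is $T_r\eta$. The scores are
monotone, so these two laws have the same score. Lemma~\ref{lem:ascent} then
gives $T_r\eta=\eta$.
\end{proof}

At a fixed point $\eta$ of $T_r$, let $W$ be the diagonal matrix with entries
$W_h=m\lambda\eta_h^{m-1}$. Call $\eta$ \emph{stable} if
$\mathsf M=W^{1/2}K(\Omega_r\eta)W^{1/2}$ has norm less than one on $\ell^2$.

\begin{proposition}[Stability criterion]\label{prop:criterion}
Let $H\subset(0,\infty)$ be an interval, and let
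$\mathcal K\subseteq\mathcal A_B\setminus\{\delta_0\}$ be nonempty, closed and
convex. Suppose that, for every $r\in H$, we have
$T_r\mathcal K\subseteq\mathcal K$ and all fixed points of $T_r$ in
$\mathcal K$ are stable. Then, for $r\in H$, all orbits in $\mathcal K$
converge to a single fixed point $\eta^r$. The function
$g(r)=\Gamma_r(\eta^r)$ is continuous and strictly increasing.
\end{proposition}
\begin{proof}
We first show that a stable $\eta$ attracts a neighborhood in $\mathcal K$.
Choose $\delta>0$ with $\|\mathsf M\|+2\delta<1$. By~\eqref{eq:secant} and the
mean value theorem,
\[
 \widehat{T_rx}-\hat\eta=\bar K\,\widetilde W(\hat x-\hat\eta),
\]
where $\widetilde W$ is diagonal and $0\preceq\widetilde W\preceq W+\delta I$
for $x$ near $\eta$. As $x\to\eta$, we have
$\ell_{\Omega_rx}\to\ell_{\Omega_r\eta}$ in $L^2(\gamma)$, so $\bar K$ tends to
$K(\Omega_r\eta)$ entrywise. Since $W_h\to0$ and $\|\bar K\|\le1$, it follows
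that $W^{1/2}\bar KW^{1/2}\to\mathsf M$ in norm. Near $\eta$, therefore,
\[
 \|(W+\delta I)^{1/2}\bar K(W+\delta I)^{1/2}\|
 =\|\bar K^{1/2}(W+\delta I)\bar K^{1/2}\|\le\|\mathsf M\|+2\delta .
\]
So $T_r$ shrinks the distance $\|(W+\delta I)^{1/2}(\hat x-\hat\eta)\|$ by a
fixed factor there.

By Lemma~\ref{lem:limit}, every orbit in $\mathcal K$ has a fixed point as a
limit point, and hence converges to it. The basins of the fixed points are
disjoint and relatively open, and they cover the connected set $\mathcal K$.
So there is only one fixed point.

By ascent, $\eta^s$ maximizes $\Gamma_s$ on $\mathcal K$. Thus
\eqref{eq:ascent} gives, for all $r,s\in H$,
\[
 g(s)\ge\Gamma_s(\eta^r)\ge g(r)+mr\big(1-(r/s)^{1/m}\big)P(\eta^r).
\]
Since $0<P(\eta^r)\le B$, this proves strict increase. Exchanging $r$ and $s$
proves continuity.
\end{proof}

\section{The uniform range \texorpdfstring{$k\ge5$}{k at least 5}}\label{sec:uniform}

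Throughout this section $k\ge5$ and $r\in H_k$. Let $\lambda_+=k2^{k-1}\ln2$ be
the largest value of $\lambda$. For $0\le c\le0.3$,
\begin{equation}\label{eq:five}
 m\lambda_+c^{m-1}\le221.81\,c^3 .
\end{equation}
Indeed, this holds at $k=5$, and raising $k$ by one multiplies the left side by
$2c(k+1)/(k-1)<1$.

\subsection{An invariant class}

Let $\mathcal K$ be the set of laws on $[0,1)$ with
\[
 x_1\ge\mu_k,\qquad \lambda_+\sum_{h\ge2}x_h^m\le0.58 .
\]
It is closed and convex, and it contains $\delta_{1/2}$ but not $\delta_0$. By
H\"older's inequality it lies in some $\mathcal A_B$. For $x\in\mathcal K$ and
$\omega=\Omega_rx$, write $\Psi=\Psi_\omega$ and
\[
 Z=\ln\frac U{\bar U},\qquad t=\tanh\frac Z2,\qquad
 \sigma=\frac U{U+\bar U}=\frac{1+t}2,\qquad
 \sigma_h=\E\sigma^h,\qquad \eps=\E t^2 .
\]
The variable $Z$ is symmetric, its characteristic function is $\Psi(i\xi)$, and
$u\le\sigma$. The Taylor series in~\eqref{eq:transforms} shows that
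$\xi^2,\xi^4,\xi^6,\xi^8$ have $\gamma_0$-integrals
$\frac14,\frac18,\frac14,\frac{17}{16}$. Differentiating the same identity
twice and four times gives
\begin{equation}\label{eq:zero}
 \int\xi^2\Psi\,d\gamma_0=\frac{1-\eps}4,\qquad
 \int\xi^4\Psi\,d\gamma_0=\frac{1-4\eps+3\E t^4}8 .
\end{equation}

\begin{table}[ht]\centering
\caption{Moment bounds $u_h(\eps)$. The last three rows are computed from the
first and rounded up.}\label{tab:moments}
\begin{tabular}{lccccc}\toprule
$h$&2&3&4&5&6\\\midrule
$2^hu_h(\eps)$&$1+\eps$&$1+3\eps$&$1.063+6.2\eps$&$1.315+11\eps$&$2.008+18.2\eps$\\
$u_h(0.194)$&0.2985&0.1978&0.1417&0.1078&0.0866\\
$221.81\,u_h(0)^3$&3.47&0.44&0.07&0.02&0.01\\
$221.81\,u_h(0.194)^3$&5.90&1.72&0.63&0.28&0.15\\\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Invariance]\label{lem:class}
For $x\in\mathcal K$,
\[
 \eps\le0.194,\qquad \E t^4\le0.063+0.2\eps,\qquad
 \sum_{h\ge2}\sigma_h\le1.29,\qquad \sigma_h\le u_h(\eps)\quad(2\le h\le6).
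\]
Moreover, $T_rx\in\mathcal K$.
\end{lemma}
\begin{proof}
Put $J=\int p^2(1-p)^{-1}d\omega=\sum_{h\ge2}\omega_h\le0.58$. Since
$\Lf(p)^2\le2\cosh\Lf(p)-2=p^2/(1-p)$, we have $\Psi(i\xi)\ge e^{-0.58\xi^2}$.
Let $X$ be a centered Gaussian of variance $0.29$. By~\eqref{eq:zero} and
Cauchy--Schwarz,
\[
 1-\eps\ge\E\sech^2X\ge\frac{(\E e^{-X^2})^2}{\E[e^{-2X^2}\cosh^2X]}
 =\frac{2\sqrt{2.16}}{1.58\,(1+e^{0.58/2.16})}>0.806 .
\]

The exponential formula gives $\sum_h\sigma_h=\E e^Z=e^J<1.787$, and
$\sigma_1=1/2$. It also gives $\E[t^2/(1-t^2)]=(e^J-1)/2<0.3935$. The bound on
$\E t^4$ follows from $t^4\le0.2t^2+0.16t^2/(1-t^2)$, which is a rearrangement
of $t^2(t^2-0.6)^2\ge0$. To get $\sigma_h\le u_h(\eps)$, expand $(1+t)^h$, drop
the odd powers by symmetry, and use $t^6\le t^4$.

By~\eqref{eq:five}, the last row of Table~\ref{tab:moments} bounds
$m\lambda_+\sigma_h^{m-1}$, and its last entry serves for all $h\ge6$. Hence
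\[
 m\lambda_+\sum_{h\ge2}\sigma_h^m
 \le0.15\sum_{h\ge2}\sigma_h+5.75\sigma_2+1.57\sigma_3+0.48\sigma_4+0.13\sigma_5
 <2.31<0.58\,m .
\]
Together with $u\le\sigma$ and Lemma~\ref{lem:mean}, this gives
$T_rx\in\mathcal K$.
\end{proof}

\subsection{Stability of the fixed points}

At a fixed point, the single number $\eps$ controls both $W$ and $K$. As $\eps$
grows, our bound on $W$ rises while our bound on $K$ falls.

\begin{lemma}[Stability]\label{lem:stable}
Every fixed point $x\in\mathcal K$ of $T_r$ is stable.
\end{lemma}
\begin{proof}
Put $\theta=\eps/0.194\in[0,1]$. Let $V_h$ be the combination of the last two
rows of Table~\ref{tab:moments} with weights $1-\theta$ and $\theta$. Since $x$
is fixed, $x_h\le\sigma_h$. By~\eqref{eq:five} and convexity of $u_h^3$, we get
$W_h\le V_{\min(h,6)}$ for $h\ge2$.

\emph{The diagonal of $K$.} On the line $n=0$,
\[
 (b_1,\ldots,b_5)=\Big(0,\ \frac{\xi^2}2,\ \frac{\xi^2}2,\
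 \frac{\xi^2(11-\xi^2)}{24},\ \frac{\xi^2(5-\xi^2)}{12}\Big).
\]
This line contributes $0$, $\kappa$ and $\frac32\kappa$ to $K_{11}$, $K_{22}$
and $K_{33}$, where \eqref{eq:zero} and Lemma~\ref{lem:class} give
\[
 \kappa=\int\xi^4\Psi\,d\gamma_0\le\frac{1.189-3.4\eps}8\le0.149-0.082\theta .
\]
Using $\Psi\le1$, it contributes at most $19/128$ to $K_{44}$ and $15/128$ to
$K_{55}$.

On the line $n=1$, put $y=\xi^2+1/4$. Then
\[
 (b_1,\ldots,b_5)=\Big(\frac12,\ \frac y2,\ \frac y4,\
 \frac{y(4-y)}{24},\ \frac{y(2-y)}{16}\Big).
\]
By~\eqref{eq:transforms}, the functions $1,y^2,y^3,y^4$ have
$\gamma_1$-integrals $\frac12,\frac14,\frac58,\frac{13}4$. So the numbers
$a_h=\int e_h^2\,d\gamma_1$ for $h\le5$ are
$\frac14,\frac14,\frac3{32},\frac1{32},\frac{35}{512}$.

Let $z=\E U\le2.1/32$ be as in Lemma~\ref{lem:mean}. Since
$\Psi\le\E(U\bar U)^{n/2}$, we have $\Psi\le z$ for $n=1$ and $\Psi\le z^2$ for
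$n\ge2$. The lines $n\ge1$ thus contribute at most $za_h+z^2(1-a_h)$ to
$K_{hh}$. This is at most $0.3z<0.02$ for $h\le2$, and at most $0.011$ for
$h=3,4,5$. Altogether,
\[
 K_{11}\le0.3z,\quad K_{22}\le0.169-0.082\theta,\quad
 K_{33}\le0.235-0.123\theta,\quad K_{44},K_{55}\le0.16 .
\]

\emph{The coordinates $h\ge2$.} Let primes denote restriction to these
coordinates. Then $\|\mathsf M'\|=\|K'^{1/2}W'K'^{1/2}\|$. Bound $W'$ by $V_6I$
plus a diagonal matrix supported on $2\le h\le5$. Use $K'\preceq I$ for the
first part and the trace for the second. This gives
\begin{align*}
 \|\mathsf M'\|&\le V_6+\sum_{h=2}^5(V_h-V_6)K_{hh}\\
 &\le0.01+0.14\theta+(3.46+2.29\theta)(0.169-0.082\theta)\\
 &\qquad+(0.43+1.14\theta)(0.235-0.123\theta)+0.16\,(0.07+0.54\theta)\\
 &\le0.707+0.545\theta-0.328\theta^2<0.94 .
\end{align*}

\emph{The first row.} Since $x_1>0.48$ and $z\le2.1\rho$,
\[
 zW_1=\frac{mz\ln(1/z)}{x_1}\le\frac{2.1\,m\rho}{0.48}\ln\frac1{2.1\rho}<1.5 .
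\]
Here the last inequality is checked at $k=5$, as the bound decreases in $k$.
Hence $\mathsf M_{11}\le0.45$.

Next put $f=\E F\le0.52z$ and $B_h=\E[Fu^{h-1}(1-u)]$. For $h\ge2$, maximizing
over $u$ gives $hB_h\le f/2$. By symmetry, $\sum_{h\ge2}B_h=\E[Fu]\le f/2$. The
formula for $K_{1h}$ in Lemma~\ref{lem:fourier} now yields
\[
 \sum_{h\ge2}\mathsf M_{1h}^2=W_1\sum_{h\ge2}hW_hB_h^2
 \le W_1\frac f2\Big(1.72\,\frac f2+4.18\,\frac f4\Big)\le W_1f^2<0.027 .
\]
So $\|\mathsf M\|$ is at most the top eigenvalue of the symmetric $2\times2$
matrix with diagonal entries $0.45$, $0.94$ and off-diagonal entry
$\sqrt{0.027}$. This is less than one because $0.027<0.55\cdot0.06$.
\end{proof}

\subsection{The endpoint signs}

The right endpoint is settled by~\eqref{eq:first}. For the left endpoint we
bound the score on the whole class.

\begin{lemma}[Negative score]\label{lem:negative}
If $r=2^k\ln2-2$, then $\Gamma_r(x)<0$ for every $x\in\mathcal K$.
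\end{lemma}
\begin{proof}
Since $\zz(1+F)=U+\bar U$, equation~\eqref{eq:transforms} gives
\[
 \Sf(\omega)=\int\Lf\,d\omega-\ln2-\int(1-\Psi)\,d\gamma_0+\E\ln(1+F).
\]
We use the entropy inequality $1-\Psi\ge\Psi\ln(1/\Psi)+\frac12(1-\Psi)^2$,
valid on $(0,1]$. The proof of~\eqref{eq:insert}, applied to $-\ln(U+\bar U)$,
gives that identity with $\sigma,\gamma_0$ in place of $u,\gamma$. Integrating
it against $\omega$, we get
\[
 \int\Psi\ln(1/\Psi)\,d\gamma_0=\int\Lf\,d\omega-2\sum_h\frac{\omega_h\sigma_h}h .
\]
Also $\eps/4=\int\xi^2(1-\Psi)\,d\gamma_0$, so Cauchy--Schwarz gives
$\int(1-\Psi)^2d\gamma_0\ge\eps^2/2$. Finally,
$2\omega_h\sigma_h-mrx_h^k\le r\sigma_h^k$ by AM--GM. Therefore
\[
 \Gamma_r(x)\le r\sum_h\frac{\sigma_h^k}h-\ln2-\frac{\eps^2}4+\E F .
\]

The term $h=1$ equals $\ln2-2\rho$, and $\E F\le1.09\rho$. The term $h=2$ is at
most $0.35\rho(1+\eps)^k$. Taylor's theorem and
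$\rho\binom k2 1.2^{k-2}\le0.54$ give
\[
 0.35\rho(1+\eps)^k-\frac{\eps^2}4\le0.35\rho+0.35k\rho\eps-0.06\eps^2
 \le0.35\rho+0.511k^2\rho^2\le0.75\rho .
\]
For $h\ge3$ we have $4\sigma_h<1$, so these terms sum to at most
\[
 \rho\ln2\sum_{h\ge3}\frac{(4\sigma_h)^5}h
 \le\rho\ln2\Big(\frac{0.7912^5}3+\frac{0.5668^5}4
 +\frac{0.4312^4\cdot4\cdot1.29}5\Big)<0.11\rho .
\]
Thus $\Gamma_r(x)\le(-2+1.09+0.75+0.11)\rho<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp} for $k\ge5$]
By Lemmas~\ref{lem:class} and~\ref{lem:stable},
Proposition~\ref{prop:criterion} applies to $\mathcal K$ on $H_k$. The selected
orbit therefore converges to an admissible fixed point other than $\delta_0$.
Its score is $g_k(r)$ by Lemma~\ref{lem:limit}, so $g_k$ is continuous and
strictly increasing. It is negative at the left endpoint by
Lemma~\ref{lem:negative}, and positive at the right endpoint
by~\eqref{eq:first}.
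\end{proof}

\section{The remaining cases \texorpdfstring{$k=3,4$}{k=3,4}}\label{sec:finite}

Here we do without an invariant class. We show instead that the score tends to
$-\infty$ when mass escapes to $1$, so that ascent confines the orbit. Put
$\bar r=4.32$ for $k=3$ and $\bar r=16\ln2$ for $k=4$, and let
$\bar\lambda=k\bar r/2$. For an admissible law $x$, write
$q_x(v)=x\{\Lf>v\}$.

\subsection{A weighted vote}

When the surveys are close to $0$ or $1$, the score is close to a
zero-temperature replica symmetric functional of the kind studied by Monasson
and Zecchina~\cite{MZ}. We bound it through the quantile function of the
intensity, a point of view suggested by displacement convexity~\cite{McCann}.

\begin{lemma}[Coercivity]\label{lem:vote}
For $k=3,4$ there is $\delta>0$ such that, for $0<r\le\bar r$ and every
admissible $x$,
\[
 \Gamma_r(x)\le mr\Big(\ln k-\delta\int_0^\infty q_x(v)^k\,dv\Big).
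\]
\end{lemma}
\begin{proof}
For $j$ surveys,
$\min_i\Lf(X_i)-\ln j\le\Lf(X_1\cdots X_j)\le\min_i\Lf(X_i)$. Hence
$P(x)\ge\int q_x^k-\ln k$, and $R(v)=(\Omega_rx)\{\Lf>v\}$ is at most
$\lambda q_x(v)^m$.

\emph{Ranks.} On each side of the variable take a unit-rate Poisson process on
$(0,\infty)$, and call its points ranks. Give rank $s$ the weight
$\int_0^\infty\mathbf 1\{s<R(v)\}\,dv$. The two total weights have the law of
$(-\ln U,-\ln\bar U)$, and $-\ln\zz$ is at most either of them. Consider a
symmetric rule that looks at the ranks and declares one side the loser. Let
$\pi(s)$ be the probability that an added point of rank $s$ is on the losing
side, and put $\varphi(s)=2\int_0^s\pi$. Bounding $-\ln\zz$ by the weight of
the loser and applying the Mecke formula, we get
\begin{equation}\label{eq:loser}
 \Sf(\Omega_rx)\le\int_0^\infty\varphi\big(\lambda q_x(v)^m\big)\,dv .
\end{equation}
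We will find a rule and a number $\lambda_1>\bar\lambda$ such that
\begin{equation}\label{eq:psi}
 \psi(s):=\frac{2m}k\,s\,(s/\lambda_1)^{1/m}-\varphi(s)\ge0\qquad(s\ge0).
\end{equation}
Then the right side of~\eqref{eq:loser} is at most
$mr(\lambda/\lambda_1)^{1/m}\int q_x^k$. The lemma follows with
$\delta=1-(\bar\lambda/\lambda_1)^{1/m}$.

\emph{The rule.} Let $s(y)=(k-2)\int_1^6e^{-wy}\,dw/w$. A point of rank $s(y)$
casts a vote of size $y$, and ranks above $s(0)=(k-2)\ln6$ abstain. The side
with the smaller total vote loses, and a fair coin breaks ties.

The votes on one side have intensity $(k-2)(e^{-y}-e^{-6y})\,dy/y$. By
Frullani's integral, their total is a sum of $k-2$ independent variables, each
equal to $0$ with probability $1/6$ and otherwise standard exponential. So a
vote of size $y>0$ is on the losing side with probability
\[
 D(y)=\frac{35}{72}\,e^{-y}\quad(k=3),\qquad
 D(y)=\frac{2590+1225y}{5184}\,e^{-y}\quad(k=4).
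\]

\emph{One evaluation.} Put $s_1=s(0.3)$, $D_1=D(0.3)$ and
$\lambda_1=s_1/D_1^m$. We have $\varphi(s_1)=-2\int_{0.3}^\infty D(y)s'(y)\,dy$.
The only nonelementary numbers involved are
\[
 \int_{0.3}^{1.8}\frac{e^{-w}}w\,dw=0.840963\ldots,\qquad
 \int_{0.6}^{2.1}\frac{e^{-w}}w\,dw=0.411765\ldots,
\]
and they give the following rounded values.
\begin{center}
\begin{tabular}{ccccccc}\toprule
$k$&$s_1$&$D_1$&$\lambda_1$&$\bar\lambda$&$\varphi(s_1)$&$\frac{2m}ks_1D_1$\\\midrule
3&0.84096&0.36012&6.485&6.480&0.4003&0.4038\\
4&1.68193&0.42264&22.279&22.181&1.0657&1.0663\\\bottomrule
\end{tabular}
\end{center}
Thus $\lambda_1>\bar\lambda$ and $\psi(s_1)>0$.

We have $\psi'(s)<0$ exactly when $s/\pi(s)^m<\lambda_1$. This cannot happen
for $s>s(0)$, where $\pi=1/2$ and $2^ms(0)>\lambda_1$. The function $s(y)$ is
log-convex and $D(y)$ is log-concave, so $s/D^m$ is log-convex in $y$. It is
decreasing at $y=0.3$, where $-s'/s>2.2$ and $-mD'/D\le2$. Hence $\psi'$ is
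negative only on an interval of ranks whose right endpoint is $s_1$. Since
$\psi(0)=0$ and $\psi(s_1)>0$, inequality~\eqref{eq:psi} follows.
\end{proof}

\subsection{Completion of the SP theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sp} for $k=3,4$]
Let $r\le\bar r$, and let $q_n$ be the tail function of the $n$th law in any
admissible orbit of $T_r$. By ascent and Lemma~\ref{lem:vote}, the integrals
$\int q_n^k$ are bounded. So there is $v_0$ with $q_n(v_0)\le1/(2\bar\lambda)$
for all $n$. By~\eqref{eq:basic},
\begin{equation}\label{eq:tail}
 \int q_{n+1}\le\lambda\int q_n^m\le\bar\lambda v_0+\tfrac12\int q_n .
\end{equation}
The orbit therefore stays in some $\mathcal A_B$. Lemmas~\ref{lem:mean}
and~\ref{lem:limit} now prove (a).

For (c), let $r^*$ be the infimum of the $r$ for which $G_r(\omega)>0$ for some
intensity $\omega$. Recall that $G_r(\omega)$ is continuous in $r$, and
strictly increasing if $\omega_1>0$. Lemmas~\ref{lem:trial}
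and~\ref{lem:ascent} give $r_k\le r^*$, and the proof of
Theorem~\ref{thm:bound} gives $r^*\le\rstar$. Also, no law other than
$\delta_0$ has score zero at a density below $r^*$.

We claim that $r^*<\bar r$. For $k=4$ this follows from~\eqref{eq:first}. For
$k=3$, let $\omega$ be the image of $(e^{-y}+e^{-2y})\,dy/y$ under
$p=1-e^{-y}$. Frullani's integral gives $\E U^j=1/\binom{j+2}2$, so $1-U$ is
the maximum of two independent uniform variables. Hence
\[
 \Sf(\omega)=\sum_h\frac4{h(h+2)^2}=4-\frac{\pi^2}3>0.7101,\qquad
 \omega_h=\sum_{j=1}^h(-1)^{j-1}\binom hj\ln\binom{j+2}2 .
\]
To five places, $\omega_1,\ldots,\omega_6$ are $1.09861$, $0.40547$, $0.22314$,
$0.14618$, $0.10559$, $0.08116$. Since $\sum_h\omega_h/h=3/2$,
\[
 \sum_h\frac{\omega_h^{3/2}}h\le\sum_{h\le5}\frac{\omega_h^{3/2}}h
 +\sqrt{\omega_6}\Big(\frac32-\sum_{h\le5}\frac{\omega_h}h\Big)<1.3556 .
\]
So $G_{4.32}(\omega)>0.7101-\frac43\cdot1.3556/\sqrt{6.48}>0$, which proves the
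claim.

It remains to find a fixed point of score zero at $r^*$. For
$r\in(r^*,\bar r)$, Lemma~\ref{lem:ascent} gives a law of positive score. Any
limit point $\eta$ of its orbit is a fixed point of positive score. By
Lemma~\ref{lem:vote} and~\eqref{eq:tail}, all these fixed points lie in one set
$\mathcal A_B$. By~\eqref{eq:basic} they satisfy
$0<\eta_1\le\lambda\eta_1^2$, so $\eta_1\ge1/\bar\lambda$ and $\lambda\ge1$. In
particular $r^*>0$. Let $r\downarrow r^*$ along a sequence on which these fixed
points converge. By Lemma~\ref{lem:limit}, the limit is a fixed point of
$T_{r^*}$, other than $\delta_0$, with nonnegative score. A positive score
would contradict the definition of $r^*$.
\end{proof}

\end{document}
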